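\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\bT}{\mathbf{T}_{2n,g_n}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{lem}[defn]{Lemma}

\title[Expanders in high genus: a short proof]{A short proof that high genus triangulations contain large expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lions and Louf that a random
triangulation of high genus and its dual contain almost spanning expanders.
The only external input is the Goulden--Jackson recurrence. The failure
probability is exponentially small, which confirms a conjecture of Lions and
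Louf.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the expansion of \emph{high genus triangulations}, that
is, uniform random triangulations whose genus is proportional to their size.

Budzinski and Louf~\cite{BL} identified the local limit of these maps, and
deduced from it their number up to subexponential factors. Starting from this
enumeration, Budzinski, Chapuy and Louf~\cite{BCL} proved isoperimetric
inequalities and showed that the diameter is logarithmic. Typical distances
were later determined by Lions~\cite{Lio}.

The Cheeger constant of such a triangulation tends to zero~\cite{BCL}.
Benjamini asked whether it nevertheless contains a \emph{large expander}.
After the case of unicellular maps~\cite{Lou1}, this was settled by Lions and
Louf~\cite[Theorem~1]{LL}. We reprove their theorem in the following form.

\begin{thm}\label{thm_main}
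Let $g_n/n\to\theta\in(0,1/2)$, let $\bT$ be a uniform triangulation of genus
$g_n$ with $3n$ edges, and let $\bT^*$ be its dual. For every $\eps>0$ there
is $\kappa=\kappa(\theta,\eps)>0$ such that, for $n$ large enough, the
following holds with probability at least $1-e^{-\kappa n}$. Each of $\bT$ and
$\bT^*$ has an induced submap with at least $(1-\eps)3n$ edges that is a
$\kappa$-expander.
\end{thm}

\begin{rem}
The probability obtained in~\cite{LL} is $1-\eps$, and $1-o(1)$ is conjectured
there. Both statements concern large $n$. Any given finite set of values of $n$
can be included by lowering $\kappa$, since a connected graph with $3n$ edges
is a $\frac1{3n}$-expander.
\end{rem}

The proof in~\cite{LL} starts from a bound on the number of \emph{isolated
faces}~\cite[Proposition~12]{BCL}, and so depends on the local limit theorem
of~\cite{BL}. It then compares two notions of isolation, analyses a deletion
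process, and transfers an expander from the dual to the primal map. We use none
of these steps. We only look at cuts whose two sides both have linear size,
which we call \emph{bottlenecks} (see Section~\ref{sec_def}).

\begin{thm}\label{thm_bottleneck}
In the setting of Theorem~\ref{thm_main}, for every $\eps>0$ there is
$\delta=\delta(\theta,\eps)>0$ such that, for $n$ large enough, $\bT^*$ has an
$(\eps,\delta)$-bottleneck with probability at most $e^{-\delta n}$.
\end{thm}

Theorem~\ref{thm_main} follows in two short lemmas. The first is a version of
the classical trick of removing a maximal non-expanding set, see
\cite[Lemma~2.1]{Vig} and the related arguments in~\cite{Kri,LS}. The second
plays the role of \cite[Theorem~3]{LL}.

Theorem~\ref{thm_bottleneck} is proved by cutting and counting, as are the
isoperimetric inequalities of~\cite{BCL} and, before them, those of
Mirzakhani~\cite{Mir}. Unlike~\cite{BCL}, we allow the cut to produce any
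number of pieces, so small pieces need no separate treatment. Moreover, we need
no asymptotic enumeration: the inequalities below are enough.

Let $\tau(n,g)$ be the number of rooted triangulations of genus $g$ with $2n$
faces. It is convenient to index by the number $v=n+2-2g$ of vertices, so for
$v\ge1$ and $g\ge0$ we put
\[
a(v,g)=(3n+2)\,\tau(n,g),\qquad n=v+2g-2,
\]
with the conventions $a(1,0)=1/2$ and $a(2,0)=2$.

\begin{thm}\label{thm_count}
For every $K\ge1$ there are $C\ge1$ and $\gamma>0$ such that the following
holds for all $v,v'\ge1$ and $g,g'\ge0$, where $m=v+2g$ and $m'=v'+2g'$.
\begin{enumerate}
\item[(i)] $a(v,g)\,a(v',g')\le a(v+v',g+g')$ and $m^2a(v,g)\le a(v,g+1)$.
\item[(ii)] If $v\ge2$ and $m\le Kv$, then $a(v,g)\le C\,a(v-1,g)$.
\item[(iii)] If $m\le Kg$ and $m\le Km'$, then
\[a(v,g)\,a(v',g')\le v\,e^{-\gamma g}\,a(v+v',g+g').\]
\end{enumerate}
\end{thm}

Item (i) is a standard consequence of the Goulden--Jackson
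recurrence~\cite{GJ}, and (ii) is a form of the bounded ratio lemma
of~\cite{BL}. Exponential gains as in (iii) are obtained in~\cite{BCL,Lou2}
from the asymptotics of~\cite{BL} and the concavity of an explicit function.
Here we read the recurrence as a sum over weighted trees. Then (ii) comes from
removing a leaf, and (iii) from grafting one tree onto another.

\section{Definitions}\label{sec_def}

\subsection{Graphs}
Graphs are finite and may have loops and multiple edges. A loop adds $2$ to the
degree of its vertex. For a set $X$ of vertices of a graph $G$, let $X^c$ be
its complement, $\vol(X)$ the sum of its degrees, and $\partial X$ the set of
edges between $X$ and $X^c$. The total volume $\vol(G)$ is twice the number of
edges.

\begin{defn}
A connected graph $G$ is a \emph{$\kappa$-expander} if
\[|\partial X|\ge\kappa\min(\vol(X),\vol(X^c))\qquad\text{for every }X.\]
\end{defn}

This property persists if loops are left out of the degrees, since volumes can
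then only decrease.

\begin{defn}
A set $X$ of vertices of $G$ is an \emph{$(\eps,\delta)$-bottleneck} if
\[\min(\vol(X),\vol(X^c))\ge\eps\vol(G)\qquad\text{and}\qquad
|\partial X|<\delta\vol(G).\]
\end{defn}

\subsection{Maps and triangulations}
A \emph{map} is a connected graph with a cyclic order of the half-edges at each
vertex, or equivalently a cellular embedding of a graph in a closed oriented
surface. A connected subgraph inherits these cyclic orders, and is then a
\emph{submap}. A map is \emph{rooted} if an oriented edge is distinguished.
Rooted maps have no non-trivial automorphism.

A \emph{triangulation} is a rooted map whose faces all have degree $3$. By
duality, $\tau(n,g)$ also counts the rooted \emph{cubic} (that is, $3$-regular)
maps of genus $g$ with $2n$ vertices, and $\bT^*$ is uniform among them when
$g=g_n$.

\emph{Cutting} an edge at its midpoint leaves two pendant edges, which we call
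\emph{legs}. The reverse operation \emph{joins} two legs into one edge. Each
leg lies in a single face, and by Euler's formula there are three cases.
\begin{itemize}
\item Joining legs of two different maps merges the maps and adds their genera.
\item Joining legs in two different faces of one map raises its genus by one.
\item Joining legs in the same face splits that face and preserves the genus.
\end{itemize}

\section{Proof of the main result: Theorem~\ref{thm_main}}

In this section we take Theorem~\ref{thm_bottleneck} for granted.

\begin{lem}\label{lem_extract}
Let $0<\eps\le1/3$ and $\delta>0$. If a graph $G$ with at least one edge has no
$(\eps,\delta)$-bottleneck, then some induced subgraph of $G$ is a
$\delta$-expander and contains a fraction at least $1-2\eps$ of the edges.
\end{lem}

\begin{proof}
All volumes are measured in $G$, and $N=\vol(G)$. Choose $S$ maximal under
inclusion among the sets satisfying
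\[\vol(S)\le\eps N\qquad\text{and}\qquad|\partial S|\le\delta\vol(S).\]
The empty set is one of them. At most $\eps N$ of the $N/2$ edges meet $S$, so
the subgraph induced by $S^c$ has enough edges.

Split $S^c$ into non-empty sets $X$ and $Y$ with $\vol(X)\le\vol(Y)$. Then
$\vol(Y)\ge(1-\eps)N/2\ge\eps N$. Suppose that at most $\delta\vol(X)$ edges
join $X$ to $Y$. Then
\[|\partial(S\cup X)|\le|\partial S|+\delta\vol(X)\le\delta\vol(S\cup X)<\delta N.\]
The set $S\cup X$ has complement $Y$ and is not a bottleneck, so
$\vol(S\cup X)<\eps N$. This contradicts the maximality of $S$. Hence more than
$\delta\vol(X)$ edges join $X$ to $Y$. Volumes in the induced subgraph are at
most those in $G$, so this subgraph is a $\delta$-expander.
\end{proof}

\begin{lem}\label{lem_dual}
Let $\delta\le\eps$. If a triangulation $T$ has a $(2\eps,\delta)$-bottleneck,
then $T^*$ has an $(\eps,\delta)$-bottleneck.
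\end{lem}

\begin{proof}
Let $X$ be the bottleneck, and let $S$ be the set of faces with at least two of
their three corners in $X$. If an edge has both ends in $X$, its dual edge has
both ends in $S$. The same holds for $X^c$ and $S^c$. Therefore
$|\partial S|\le|\partial X|$, and
\[\vol(S)\ge\vol(X)-|\partial X|,\qquad\vol(S^c)\ge\vol(X^c)-|\partial X|.\]
As $\vol(T)=\vol(T^*)$, the set $S$ is an $(\eps,\delta)$-bottleneck of $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume $\eps\le1/2$. Take $\delta$ from Theorem~\ref{thm_bottleneck}
applied with $\eps/4$, and lower it so that $\delta\le\eps/4$. With probability
at least $1-e^{-\delta n}$, the map $\bT^*$ has no
$(\eps/4,\delta)$-bottleneck. By Lemma~\ref{lem_dual}, neither $\bT$ nor
$\bT^*$ then has an $(\eps/2,\delta)$-bottleneck. Apply Lemma~\ref{lem_extract}
to both, and set $\kappa=\delta$.
\end{proof}

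\section{From enumeration to bottlenecks: proof of Theorem~\ref{thm_bottleneck}}

Here we use Theorem~\ref{thm_count}, which is proved in the next section. We
will cut a cubic map along a bottleneck, so we have to count the pieces and the
ways to put them back together. We begin with the latter.

\begin{lem}\label{lem_glue}
Consider $c$ maps of total genus $h$, carrying $2\ell\ge2$ legs altogether. At
most
\[16^\ell(2\ell)^{c-1+2(g-h)}\]
pairings of the legs produce, once joined, a single map of genus $g$. If there
is such a pairing, then $c\le\ell+1$ and $g-\ell\le h\le g$.
\end{lem}

\begin{proof}
Each join lowers the number of maps by at most one and raises the total genus
by $0$ or $1$. This gives the last sentence.

Fix such a pairing. Say that two pairs \emph{cross} if their four legs lie in
one face and alternate around it. As long as possible, either join a pair whose
legs lie in different faces, or join two crossing pairs. The first move merges
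two maps or raises the genus. The second raises the genus, because joining one
pair puts the legs of the other in different faces of the same map. So the
procedure stops after joining at most $r=c-1+2(g-h)$ pairs.

There are at most $4^\ell(2\ell)^r$ possibilities for these pairs: choose the
set of their legs, then repeatedly choose a partner for the first unpaired leg
in that set. The remaining pairs form a non-crossing pairing inside each face.
Once a starting point is fixed in each face, they are determined, like
parentheses, by the set of legs that precede their partner. This leaves at most
$4^\ell$ possibilities.
\end{proof}

From now on $n$ is large, $g=g_n$ and $1\le\ell\le\theta n/4$. An
\emph{$\ell$-profile} is a sequence $(n_i,h_i)_{1\le i\le c}$ of pairs of
integers, with $n_i\ge1$ and $0\le h_i\le(n_i+1)/2$, such that
\[c\le\ell+1,\qquad\sum_i n_i=n+\ell,\qquad g-\ell\le h:=\sum_i h_i\le g,\]
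and whose indices can be split into two groups, each with $\sum n_i\ge\eps n$.

\begin{lem}\label{lem_profile}
There are $C_1,\gamma_1>0$, depending only on $\theta$ and $\eps$, such that
for $n$ large enough every $\ell$-profile satisfies
\[n^{2(g-h)}\prod_i\tau(n_i,h_i)\le C_1^\ell\,e^{-\gamma_1n}\,\tau(n,g).\]
\end{lem}

\begin{proof}
We use Theorem~\ref{thm_count} with $K=\max(8/\theta,\,2/\eps,\,2/(1-2\theta))$.
Put $v_i=n_i+2-2h_i$, and let $(v',h')$ and $(v'',h'')$ be the sums of the
$(v_i,h_i)$ over the two groups, with $h'\ge h''$. Write $V=v'+v''$. Then
\[n\le V+2h=n+\ell+2c\le2n,\qquad v''+2h''\ge\eps n,\qquad h'\ge h/2\ge\theta n/4.\]
We have $\tau(n_i,h_i)\le a(v_i,h_i)$. Applying (i) within each group, and then
(iii), we get
\[\prod_i\tau(n_i,h_i)\le a(v',h')\,a(v'',h'')\le2n\,e^{-\gamma\theta n/4}\,a(V,h).\]
The second inequality of (i) gives $n^{2(g-h)}a(V,h)\le a(V,g)$. Finally,
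$v=n+2-2g$ satisfies $v+2g\le Kv$ and
\[0\le V-v=\ell+2(c-1)+2(g-h)\le5\ell,\]
so (ii) gives $a(V,g)\le C^{5\ell}a(v,g)=C^{5\ell}(3n+2)\tau(n,g)$. We can thus
take $C_1=C^5$ and $\gamma_1=\gamma\theta/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bottleneck}]
Let $\delta\le\theta/24$. In every rooted cubic map $M$ of genus $g$ with $2n$
vertices that has an $(\eps,\delta)$-bottleneck, choose one and call it $S$.
Then $\ell=|\partial S|$ satisfies $1\le\ell<6\delta n\le\theta n/4$.

Cut the edges of $\partial S$, and list the $c$ resulting components in any
order. At the tip of each leg, attach a loop bounding a face of degree one, and
root each component arbitrarily. We obtain rooted cubic maps $P_1,\dots,P_c$,
where $P_i$ has $2n_i$ vertices and genus $h_i$, say. The loops do not affect
the genera, and $2\ell$ vertices have been added. Each $P_i$ comes from $S$ or
from $S^c$, and both sets have at least $2\eps n$ vertices. Together with
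Lemma~\ref{lem_glue}, this shows that $(n_i,h_i)$ is an $\ell$-profile.

Fix $\ell$ and $c$. We can recover $M$, and the order of the components, from
the following data:
\begin{itemize}
\item the profile, for which there are at most
$\binom{n+\ell-1}{c-1}\binom{g+c}{c}$ choices;
\item the maps $P_i$, with $\prod_i\tau(n_i,h_i)$ choices;
\item the set of added vertices, with at most $\binom{2n+2\ell}{2\ell}$ choices;
\item the pairing of the legs, with at most $16^\ell(2\ell)^{c-1}n^{2(g-h)}$
choices by Lemma~\ref{lem_glue};
\item the root of $M$, with $6n$ choices.
\end{itemize}
As $M$ is rooted, the $c!$ orders give different data. Since $c\le2\ell\le n$,
each of the three binomial coefficients is at most
$\binom{4n}{2\ell}\le(6n/\ell)^{2\ell}$. Also $(2\ell)^{c-1}/c!\le e^{2\ell}$.
By Lemma~\ref{lem_profile}, the maps $M$ with these values of $\ell$ and $c$
therefore have total probability at most
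\[6n\,(6n/\ell)^{6\ell}\,(16e^2C_1)^\ell\,e^{-\gamma_1n}
=6n\,(C_2n/\ell)^{6\ell}\,e^{-\gamma_1n},\]
where $C_2$ depends only on $\theta$ and $\eps$.

Now choose $\delta\le\gamma_1/3$ so small that $6x\log(C_2/x)\le\gamma_1/3$ for
all $0<x\le6\delta$. Summing over the at most $n^2$ pairs $(\ell,c)$ gives a
probability at most $6n^3e^{-2\gamma_1n/3}$, which is less than $e^{-\delta n}$
for large $n$.
\end{proof}

\section{Enumeration and weighted trees: proof of Theorem~\ref{thm_count}}

In our notation, the Goulden--Jackson recurrence~\cite{GJ} (see also
\cite[Section~1.2]{BL}) states that, for $v\ge1$, $g\ge0$ and $m=v+2g\ge2$,
\begin{equation}\label{eq_GJ}
a(v,g)=u(m)\,a(v,g-1)
+b(m)\sum_{\substack{v_1+v_2=v\\ g_1+g_2=g}}a(v_1,g_1)\,a(v_2,g_2).
\end{equation}
Here $v_1,v_2\ge1$ and $g_1,g_2\ge0$, the first term is absent if $g=0$, and
\[b(m)=\frac{4(3m-4)}{m-1},\qquad u(m)=(m-2)(3m-8)\,b(m).\]
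For $m\ge2$, the function $b$ is increasing with values in $[8,12]$. For
$m\ge3$, the function $u(m)/m^2$ is increasing with values in $[1,36]$. Keeping
a single term of~\eqref{eq_GJ} thus proves~(i).

Let $\mathcal A(v,g)$ be the set of rooted plane trees made of $v$ leaves, $g$
\emph{unary} nodes (with one child) and $v-1$ \emph{binary} nodes (with two
children). Such a tree has \emph{size} $m=v+2g$. It has at most $2m$ nodes, of
which at most $m$ are not leaves. Let $m_x$ be the size of the subtree rooted
at a node $x$. Give $x$ the weight $1/2$, $u(m_x)$ or $b(m_x)$ according to
whether it is a leaf, unary or binary, and let $w(t)$ be the product of the
weights in a tree $t$. Decomposing at the root, we see from~\eqref{eq_GJ} that
\[a(v,g)=\sum_{t\in\mathcal A(v,g)}w(t).\]

\begin{proof}[Proof of (ii)]
Since $b$ and $u$ are rational functions, there is a constant $A>0$ such that
$b(k)\le e^{A/k}b(k-1)$ for $k\ge3$ and $u(k)\le e^{A/k}u(k-1)$ for $k\ge4$.

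Let $y$ be a leaf of $t\in\mathcal A(v,g)$ and $p$ its nearest binary ancestor.
On one side of $p$ hangs a chain of $j\ge0$ unary nodes ending at $y$, and on
the other side hangs a tree $s$. Replace the subtree rooted at $p$ by a chain
of $j$ unary nodes ending at $s$. This gives a tree
$t_y\in\mathcal A(v-1,g)$. The nodes $p$ and $y$ have disappeared, $m_x$ has
dropped by one at each strict ancestor $x$ of $p$, and it has not dropped
anywhere else. Hence
\[w(t)\le6\,e^{A\cost(y)}\,w(t_y),\qquad\text{where}\quad
\cost(y)=j+\sum_{x\text{ strict ancestor of }p}\frac1{m_x}.\]

A unary node is in the chain of at most one leaf, and a node $x$ has at most
$m_x$ leaves below it. So the costs of all the leaves add up to at most
$g+(v-1+g)\le Kv$, and at least $v/2$ leaves have cost at most $2K$. For such a
leaf, we recover $(t,y)$ from $t_y$, the top node of the new subtree, the
integer $j\le2K$, and the side of $p$ on which $y$ was. Summing over these
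pairs $(t,y)$ yields
\[\frac v2\,a(v,g)\le6e^{2AK}\cdot2m\cdot(2K+1)\cdot2\cdot a(v-1,g).\]
Since $m\le Kv$, this proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Note that $g\ge1$, and set $\eta=(2eK\,18^K)^{-1}$. Call $t\in\mathcal A(v,g)$
\emph{deep} if one of its leaves has more than $\eta g$ unary ancestors. We
first show that the deep trees carry at least half of the weight.

We have $a(v,0)\ge2^{-v}8^{v-1}\ge1/2$, so (i) gives
\[a(v,g)\ge\tfrac12\,(g!)^2\ge\tfrac12\,(g/e)^{2g}.\]
If $t$ is not deep, each leaf or unary node lies in at most $\eta g$ subtrees
with a unary root. Hence $\sum_{x\text{ unary}}m_x\le\eta gm$, and the
inequality of arithmetic and geometric means gives
\[w(t)\le36^m\prod_{x\text{ unary}}m_x^2\le36^m(\eta m)^{2g}\le36^m(K\eta g)^{2g}.\]
A tree is determined by the numbers of children of its nodes in depth-first
order, so $|\mathcal A(v,g)|\le3^{2m}$. The trees that are not deep therefore
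have total weight at most
\[18^{2m}(K\eta g)^{2g}\le(18^KK\eta g)^{2g}=\Big(\frac g{2e}\Big)^{2g}
\le\tfrac12\,a(v,g).\]

In each deep tree $t$, choose a leaf $y$ with more than $\eta g$ unary
ancestors. Given $t'\in\mathcal A(v',g')$, replace $y$ by a binary node with
$y$ on its left and $t'$ on its right. This gives a tree
$t''\in\mathcal A(v+v',g+g')$. The new node has weight at least $8$, no weight
decreases, and the weight of each unary ancestor $x$ of $y$ is multiplied by
\[\frac{u(m_x+m')}{u(m_x)}\ge\Big(1+\frac{m'}{m_x}\Big)^2\ge\Big(1+\frac1K\Big)^2.\]
Thus $w(t'')\ge8e^{\gamma g}w(t)w(t')$ with $\gamma=2\eta\log(1+1/K)$. The pair
$(t,t')$ is determined by $t''$ and the rank of $y$ among the leaves from left
to right, which is at most $v$. Summing over deep $t$ and all $t'$, we obtain
\[4e^{\gamma g}\,a(v,g)\,a(v',g')\le v\,a(v+v',g+g').\qedhere\]
\end{proof}

\end{document}
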